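\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem*{tm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\swapnumbers
\theoremstyle{remark}
\newtheorem{clm}{\textsc{Claim}}
\newtheorem*{clm*}{\textsc{Claim}}

\newcommand{\om}{\omega}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\cHull}{\mathrm{cHull}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\spc}{\mathrm{spc}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\lgcd}{\mathrm{lgcd}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\pv}{\mathrm{pv}}
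\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\es}{\mathbb{E}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\sub}{\subseteq}

\title{A short proof of the initial segment condition\\ for $\kappa^+$-supercompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schlutzenberg proved that, in his hierarchy of mice with long extenders, the short top extender of a $1$-sound, Dodd-absent-sound mouse satisfies the Mitchell-Steel initial segment condition. We give a shorter proof, starting from the definitions. It uses one comparison, between countable models of $\ZFC$, and needs neither closeness nor weak Dodd-Jensen. It also gives more: if $M$ is active short and normally iterable, then the condition holds at every initial segment of $F^M$ which is an element of $M$.
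\end{abstract}

\tableofcontents

\section{Introduction}

The initial segment condition of Mitchell and Steel \cite{fsit}, as corrected by Schindler, Steel and Zeman \cite{ssz}, says roughly that the proper initial segments of an extender on the sequence of a mouse are on the sequence too. In the long extender hierarchy of Neeman and Steel \cite{ns}, which builds on work of Woodin, this can fail even for derived normal measures. Schlutzenberg \cite{isc} introduced a hierarchy at the level of $\kappa^+$-supercompactness in which it holds for short extenders. Our premice are those of \cite{isc}, and we call the condition the MS-ISC (Definition \ref{dfn:isc}).

Our aim is a simpler proof of that result, the title theorem of \cite{isc}. We prove the following local form of it.

\begin{tm*}[\ref{tm:main}]
Let $M$ be an active short, $(0^-,\om_1+1)$-iterable premouse. Then the MS-ISC holds at every natural $\nu$ such that $F^M\rest\nu\in M$.
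\end{tm*}

\begin{cor*}[\ref{cor:main}; Schlutzenberg]
Every active short premouse which is $(0,\om_1,\om_1+1)^*$-iterable, $1$-sound and Dodd-absent-sound satisfies the MS-ISC.
\end{cor*}

The proof in \cite{isc}, the only earlier one known to us, compares $M$ with a phalanx. It first passes to a self-solid hull, whose existence rests on another comparison. It uses closeness, weak Dodd-Jensen, the lifting procedures from the proof of Dodd solidity, and finite support arguments. It ends with a long case analysis of how generators move.

None of this is needed here. Let $G=F^M\rest\nu$ and let $\eta$ be the least cardinal $\geq\nu$ of $U=\Ult(M,G)$. The proof has three ingredients.
\begin{enumerate}[label=--]
\item Since $G\in M$, the problem is first order over the $\ZFC$ model $M|\lambda(F^M)$. So we can work with a pointwise definable model, on which iteration maps commute automatically.
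\item The condensation built into the definition of premouse already locates $U|\eta^{+U}$ in $M$, or in one ultrapower of $M$. A single hull then embeds our phalanx into a tree on $M$ of length at most $2$, so ordinary copying makes it iterable.
\item An extender can be read off from its iterates by finding their least missing fragment, whether or not generators have moved. We do this once to put $G$ on the sequence, and twice if $G$ is type Z.
\end{enumerate}

The closest earlier argument is that of Steel and Schlutzenberg showing that certain total extenders in a short extender mouse are on its sequence; see \cite[\S2]{mim} and \cite[\S2]{defE}. From it we take the definable hull of a least counterexample, and the use of condensing hulls to iterate a phalanx. There the agreement through $\eta^{+U}$ comes out of the comparison. Here it is known in advance, which lets us treat the case in which $\eta$ is not a cardinal of $M$ at no extra cost. Least missing fragments come from \cite[\S2]{mim} and \cite[\S2]{extmax}. Lemma \ref{lem:first} is the comparison argument of Woodin and Neeman-Steel, as presented in \cite[\S3.1]{isc}. The use of the short part of a long extender to undo the movement of generators also comes from those sources.

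No result of \cite{isc} is used, apart from the routine facts about ultrapowers which underlie the definition of an iteration tree; these are listed in \S\ref{sec:basics}. We do not reprove the solidity and condensation theorems of that paper.

\subsection{Notation}

We work in $\ZFC$ and follow the notation of \cite{isc}; for general fine structure see \cite{fsit} and \cite{outline}. Thus $M|\alpha$ includes the extender indexed at $\alpha$, while $M||\alpha$ and $M^\pv$ are passive. A \emph{cardinal segment} of $M$ is $M|\alpha$ for an $M$-cardinal $\alpha<\OR^M$. We write $\lgcd(M)$ for the largest cardinal of $M$. An embedding is \emph{$n$-lifting} if it is $\Sigma_0$-elementary and, when $n>0$, preserves membership in the predicate $T_n$.

We identify an extender $E$ with its ultrapower map on $\dom(E)$. For any such map $g$ and any set $X$ of ordinals, the \emph{fragment} of $g$ on $X$ is
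\[ g[X]=\{(y,a)\mid y\in\dom(g)\text{ and }a\in[X]^{<\om}\cap g(y)\}. \]
From now on we write $F[\nu]$ for $F\rest\nu$. The set \emph{generated} by $X$ is $\{g(f)(a)\mid f\in\dom(g),\ a\in[X]^{<\om}\}$. If $e:A\to Q$ has critical point $\kappa$, its \emph{short part} is $e_\sh=e\rest(A|\kappa^{+A})$.

\section{Iterates and their cores}

\subsection{Premice and iteration trees}\label{sec:basics}

We recall what we need from the definitions in \cite[\S2]{isc}. Let $P$ be an active premouse, $E=F^P$, $\kappa=\crit(E)$ and $\lambda=\lambda(E)$. The space $\spc(E)$ is $\kappa$ if $E$ is short and $\kappa^{+P}$ if $E$ is long, and $\dom(E)=P|\spc(E)^{+P}$. We have $\lgcd(P)=\lambda$, unless $E$ is long with no largest generator, in which case $\lgcd(P)=\lambda^{+P}=\nu(E)$. The model $P^\pv$ is a successor cardinal segment of $\Ult(P,E)$, so it satisfies $\ZFC^-$. The following are part of the definition of premouse.
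\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Suppose $E$ is short and $t=\emptyset$, or $E$ is long with largest generator $\gamma$ and $t=\{\gamma\}$. If $\kappa<\bar\lambda<\lambda$ and $E[\bar\lambda\cup t]$ is \emph{whole}, that is, its ultrapower map sends $\kappa$ to $\bar\lambda$, then its trivial completion is on $\es^P$.
\item\label{P2} If $E$ is long and $\lambda\leq\xi<\nu(E)$, then the trivial completion of $E[\xi]$ is on $\es^P$.
\item\label{P3} Proper segments of premice are $\om$-sound, and Dodd-absent-sound if active short.
\item\label{P4} Let $M$ be a premouse, $J\pins M$ and $H,\pi\in M$. Suppose $H$ is $(n+1)$-sound, $\pi:H\to J$ is $n$-lifting and preserves $\vec p_n$, and $\rho=\rho_{n+1}^H\leq\crit(\pi)$. Then either $H\ins J$, or $M|\rho$ is active and $H\pins\Ult(M|\rho,F^{M|\rho})$.
\end{enumerate}

For $E$ used in a tree, $\ex(E)$ is the segment whose top extender is $E$. All our trees are normal. That is, lengths increase, the predecessor of $\alpha+1$ is the least $\beta$ with $\spc(E_\alpha)<\lgcd(\ex(E_\beta))$, and $E_\alpha$ is applied to the largest possible segment $A$ of the $\beta$th model, at the largest possible degree $n$ with $\spc(E_\alpha)<\rho_n^A$.

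There is one unusual ultrapower. Call the step $i:A\to A'$ \emph{special} if $n=0$, $A$ is active short, $E_\alpha$ is long and $\crit(E_\alpha)=\crit(F^A)$. Then $(A')^\pv$ is the ordinary ultrapower, but the top extender is defined to be $F^{A'}=i\circ F^A$. The degrees $0$ and $0^-$ of \cite{isc} give the same ultrapowers, so we identify them. \emph{Iterable} means $(0^-,\om_1+1)$-iterable.

The definition of a tree presupposes the following consequences of \L o\'s's theorem and coherence.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Wellfounded models of degree $n$ are $n$-sound premice, and non-special steps of degree $n$ are $n$-embeddings.
\item\label{T2} If $E$ is applied to $A$, then $\dom(E)$ is a cardinal segment of $A$, and $\ex(E)^\pv$ is a cardinal segment of every later model. If $E'$ follows $E$ on a branch, then $\spc(E')\geq\lgcd(\ex(E))$, so $\crit(E')\geq\lambda(E)$.
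\end{enumerate}
These also hold for trees on the phalanx of \S\ref{sec:comp}, to which the rest of this section applies as well. An \emph{iteration map} $e:A\to Q$ is the composite of the steps along an interval of a branch, where $A$ is the model to which the first extender is applied, and there is no later drop in model.

We often use the following observation:
\begin{equation}\label{eq:missing}
\text{if }X\in\ex(E)\text{ generates }E\text{, then }E[X]\text{ is not in }\ex(E)\text{ or in any later model.}
\end{equation}
For otherwise, by \ref{T2} and acceptability, $E[X]$ would be in the $\ZFC^-$ model $\ex(E)^\pv$. That model would then contain $\Ult(\dom(E),E)$, which includes it.

\subsection{Recovering the first extender}

\begin{dfn}
An embedding $e:A\to Q$ is \emph{above} the $A$-cardinal $\tau$ if $A|\tau^{+A}=Q|\tau^{+Q}$ is a cardinal segment of both models, and either
\begin{enumerate}[label=--]
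\item $e$ is the identity on $A|\tau$, or
\item $\tau=\crit(e)^{+A}$ and $e_\sh$ is on $\es^Q$, with index $\sup e``\tau$.
\end{enumerate}
For $\zeta\leq\OR^Q$, let $\zeta^\circ=\zeta\cap\rg(F^{Q|\zeta})$ if $Q|\zeta$ is active short, and $\zeta^\circ=\zeta$ otherwise.
\end{dfn}

Cardinal segments are passive. So if $e$ is above $\tau$, and $\rho\leq\tau$ is $0$ or an infinite $A$-cardinal, then
\begin{equation}\label{eq:circ}
e\rest(A|\tau)\in Q\quad\text{and}\quad(\sup e``\rho)^\circ=e``\rho.
\end{equation}

\begin{lem}\label{lem:first}
Let $e=e'\circ i_E:A\to Q$ be an iteration map with first extender $E$. Let $\kappa=\crit(E)$ and $Q^-=Q|e(\kappa)^{+Q}$.
\begin{enumerate}
\item\label{first1} If $E$ is short then $e_\sh\notin Q$. If $E$ is long then $e_\sh$ is on $\es^{Q^-}$, with index $\sup e``\kappa^{+A}$. Hence $e$ is above every $A$-cardinal $\tau\leq\spc(E)$.
\item\label{first2} $Q^-$ and $e\rest\dom(E)$ determine $E$, and also the restriction of $e'$ to a set generating $E$.
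\end{enumerate}
So two nontrivial iteration maps which have the same $\kappa$ and $Q^-$, and agree where both are defined, have the same first extender.
\end{lem}
\begin{proof}
Let $\lambda=\lambda(E)$ and $g=e\rest\dom(E)$. Since $e'\rest\lambda$ is the identity, $g[\lambda]=E[\lambda]$. If $E$ is short, then \eqref{eq:missing} gives $e_\sh\notin Q$. By \ref{P1}, $\lambda$ is then the least $\bar\lambda>\kappa$ such that $g[\bar\lambda]$ is whole and not in $Q^-$. This proves both parts for short $E$.

Let $E$ be long. By \ref{P2}, $(i_E)_\sh$ is on the sequence of $\ex(E)$. Its domain has height below $\lambda$, so $e'$ maps it to $e_\sh$. This proves part \ref{first1}. In the same way, $g[e'(\xi)]=e'(E[\xi])\in Q^-$ for all $\xi<\nu(E)$. Let $\zeta<\OR^{Q^-}$ be least with $g[\zeta]\notin Q^-$, or let $\zeta=\OR^{Q^-}$ if there is no such ordinal.

Suppose $E$ has a largest generator $\gamma$. Then $\lambda\cup\{\gamma\}$ generates $E$, and $g[\lambda\cup\{e'(\gamma)\}]$ is a copy of $E[\lambda\cup\{\gamma\}]$. So $\zeta=e'(\gamma)+1$ by \eqref{eq:missing}. By \ref{P1}, $\lambda$ is the least $\bar\lambda>\kappa$ such that $g[\bar\lambda\cup\{\zeta-1\}]$ is whole and not in $Q^-$.

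Otherwise $\nu=\nu(E)=\lgcd(\ex(E))$, and $e'$ is above $\nu$ by \ref{T2} and part \ref{first1}. By \eqref{eq:missing} and \eqref{eq:circ}, $\zeta=\sup e'``\nu$ and $\zeta^\circ=e'``\nu$. So $g[\zeta^\circ]$ is a copy of $E[\nu]$. The two cases are distinguished by whether $\zeta$ is a successor, which proves part \ref{first2}.

For the last assertion, part \ref{first1} decides whether $E$ is long, and so identifies $\dom(E)$ as a segment of $Q^-$.
\end{proof}

\subsection{Cores}

We treat extenders and theories together. For a relation $T\sub I\times[\OR]^{<\om}$, let $T[X]=T\cap(I\times[X]^{<\om})$. The relations we need are $\{(y,a)\mid a\in g(y)\}$, for a map $g$ as above, and
\[ \Th_{n+1}^Q=\{(\varphi,a)\mid\varphi\text{ is }\mathrm{r}\Sigma_{n+1}\text{ and }Q\models\varphi(a,\vec p_n^{\,Q})\}. \]

\begin{dfn}
A \emph{pair} is $(\rho,p)$, where $\rho$ is $0$ or a limit ordinal and $p$ is a finite set of ordinals $\geq\rho$. Writing $X=\rho\cup p$, let $X_\alpha=\alpha\cup(p\setminus(\alpha+1))$ for $\alpha\in X$. The pair is \emph{critical} for $T$ in $Q$ if $T[X]\notin Q$, but $T[X_\alpha]\in Q$ for all $\alpha\in X$. Its \emph{support} is $\rho^\circ\cup p$, computed in $Q$.

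Suppose $g:B\to Q$ has a critical pair in $Q$. The \emph{core map} of $g$ is the uncollapse $c$ of the set generated by the support, and the \emph{core} of $g$ is $c^{-1}\circ g$.
\end{dfn}

There is at most one critical pair. For of two distinct pairs, one has its set $X'$ included in some $X_\alpha$ of the other: consider $\max(p\triangle p')$, or $\min(\rho,\rho')$ if $p=p'$. If $Q$ is $(n+1)$-sound, then $(\rho_{n+1}^Q,p_{n+1}^Q)$ is critical for $\Th^Q_{n+1}$.

\begin{dfn}
Let $G:B\to W$ be a short extender with critical point $\kappa$, where $W=\Ult(B,G)$ is a passive premouse satisfying $\ZFC^-$ and $B=W|\kappa^{+W}$. We call $G$ \emph{D-sound with pair $(\rho,p)$} if $X=\rho\cup p$ generates $W$ and $G[X_\alpha]\in W$ for all $\alpha\in X$. We then put $\tau(G)=\max(\rho,\kappa^{+W})$.
\end{dfn}

If $A$ is Dodd-absent-sound, then $F^A$ is D-sound with pair $(\rho_{\mathrm D}^A,p_{\mathrm D}^A)$, directly from the definitions. This is the only property of Dodd-absent-soundness that we use.

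As in \eqref{eq:missing}, $W$ contains no generating fragment of $G$. So the pair of a D-sound $G$ is critical, and $\rho\leq\nu(G)$. Also, $\rho$ is $0$ or a $W$-cardinal. For a map in $W$ from some $\alpha<\rho$ onto $\rho$ would be generated by some $X_\beta$ with $\alpha\leq\beta<\rho$, and then $X_\beta$ would generate $W$. So $G$ is its own core in $W$.

\begin{lem}\label{lem:core}
Let $e:A\to Q$ be above $\tau$.
\begin{enumerate}
\item\label{core1} Let $G:B\to W$ be D-sound with pair $(\rho,p)$ and $\tau(G)\leq\tau$, where $W$ is $A^\pv$ or a cardinal segment of $A$. Then in $Q$, the map $e\circ G$ has critical pair $(\sup e``\rho,e(p))$, core $G$ and core map $e\rest W$.
\item\label{core2} Let $A$ be $(n+1)$-sound with $\rho_{n+1}^A\leq\tau$, and let $e$ be an $n$-embedding. Then $\Th_{n+1}^Q$ has a critical pair, and its support $Y$ satisfies $\Hull_{n+1}^Q(Y\cup\{\vec p_n^{\,Q}\})=\rg(e)$.
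\end{enumerate}
\end{lem}
\begin{proof}
In either part, let $T,T'$ be the relations in question for $A,Q$. Let $(\rho,p)$ be the critical pair of $T$ in $A$, and let $X=\rho\cup p$. We have $(y,a)\in T$ iff $(y,e(a))\in T'$. We claim that $T'[e(X_\alpha)]\in Q$ for each $\alpha\in X$. Let $t=T[X_\alpha]\in A$.

In part \ref{core1}, $T'[e(X_\alpha)]=\{(y,a)\mid y\in B,\ (e(y),a)\in e(t)\}$, and $e\rest B\in Q$. In part \ref{core2} we use the usual calculation for solidity witnesses \cite[\S4]{fsit}. Each statement in $t$ is verified at some stage below $\rho_n^A$, and comparison of stages is $\mathrm r\Sigma_{n+1}$, so the resulting prewellorder of $t$ is in $A$. Since $e``\rho_n^A$ is cofinal in $\rho_n^Q$, the set $T'[e(X_\alpha)]$ is an initial segment of $e(t)$ in the image prewellorder. So it is in $Q$.

Next, $T'[(\sup e``\rho)\cup e(p)]\notin Q$. Otherwise, using $e\rest\rho\in Q$, we could compute in $Q$ a subset of $A|\tau$ coding $T[X]$, and this would lie in $A$. So $(\sup e``\rho,e(p))$ is critical for $T'$. By \eqref{eq:circ} its support is $e``X$, and both conclusions follow.
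\end{proof}

\subsection{Dropping branches}

\begin{lem}\label{lem:hull}
Let $A$ be active short, $F=F^A$ and $\kappa=\crit(F)$.
\begin{enumerate}
\item\label{hull1} If the set $H$ generated by some $X$ contains $\kappa$ and the constant $F_J^A$, then $H\preccurlyeq_1A$.
\item\label{hull2} Let $F$ be D-sound. Then $\rho_1^A\leq\tau(F)$, and if $\tau(F)>\kappa^{+A}$ then $\rho_1^A>\kappa^{+A}$.
\end{enumerate}
\end{lem}
\begin{proof}
By \L o\'s's theorem, $H\preccurlyeq A^\pv$. Since $x=F(x)\cap\kappa$ for $x\sub\kappa$, we have $A|\kappa^{+A}\sub H$. If $f\in A$ maps $\kappa$ onto $A|\xi$, then $F\rest(A|\xi)$ is computed from $f$ and $F(f)$, so it is in $H$. Thus $H$ contains cofinally many initial segments of the amenable structure $A$, which gives part \ref{hull1}.

Let $(\rho,p)$ be the pair of $F$ and $X=\rho\cup p$. The missing fragment $F[X]$ shows that $\rho_1^A\leq\tau(F)$. Suppose $\rho>\kappa^{+A}$ and let $x\in A$. Some $X_\alpha$ with $\alpha<\rho$ generates $x$, $\kappa$ and $F_J^A$. The collapse of the substructure it generates is computed in $A$ from $F[X_\alpha]$. By part \ref{hull1}, every subset of $\kappa^{+A}$ which is $\Sigma_1^A$ in $x$ is definable over this collapse, and so is in $A$.
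\end{proof}

\begin{lem}\label{lem:drop}
Let $Q$ be a model of a tree whose branch drops in model, and let $R$ be the segment to which it last drops.
\begin{enumerate}
\item\label{drop1} If a step between $R$ and $Q$ is special, then $\rho_1^R\leq\crit(F^R)^{+R}$.
\item\label{drop2} Let $Q$ be active short. Then one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F^Q$ is D-sound, no step between $R$ and $Q$ is special, and $\tau(F^Q)>\lgcd(\ex(E))$ for the extender $E$ applied to $R$.
\item $F^Q$ is not D-sound. Its core map is a nontrivial iteration map $e:A\to Q$, and its core is $F^A$, which is D-sound.
\end{enumerate}
\item\label{drop3} $Q$ is neither a model of $\ZFC$ nor a proper segment of a premouse. Some nontrivial iteration map into $Q$ is determined by $Q$ alone.
\end{enumerate}
\end{lem}
\begin{proof}
At each step we write $F$ for the current top extender and $\kappa$ for its critical point.

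Part \ref{drop1}: Consider the steps from $R$ up to and including the first special one. None has critical point above $\kappa$, since $\kappa$ would then stay below all later critical points. So all have space $\leq\kappa^+$. If $\rho_1>\kappa^+$ held in $R$, then by induction all these steps would have positive degree and preserve that inequality. But a special step has degree $0$.

Part \ref{drop2}: By \ref{P3}, $F^R$ is D-sound. Call a step $i:A\to A'$ by $E$ \emph{small} if $F$ is D-sound and $\spc(E)<\tau(F)$. We first show that a small non-special step, of degree $n$ say, preserves D-soundness. Let $(\rho,p)$ be the pair of $F$ and $X=\rho\cup p$.

If $n\geq2$, then $i$ is $\Sigma_3$-elementary, so the pair $(i(\rho),i(p))$ works. If $n\leq1$, we use $(\sup i``\rho,i(p))$. The statement ``$w=F[X_\alpha]$'' is $\Pi_1$, so $i$ supplies the required fragments. The set $H$ generated by the new pair includes $\rg(i)$. It also contains the ordinals below $i(\spc(E))$, since these lie below $\sup i``\rho$ if $\spc(E)<\rho$, and below $\crit(F^{A'})$ if $\spc(E)\leq\kappa$. As $H\preccurlyeq_1A'$ by Lemma \ref{lem:hull}, we get $H=A'$.

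The same pairs work at limits of such steps, according to the eventual degree. They show that along these steps $\tau(F)$ does not decrease, that $\tau(F^{A'})>i(\spc(E))\geq\lgcd(\ex(E))$, and that the equation $\tau(F)=\kappa^+$ is preserved. If a special step occurs at all, this equation holds in $R$, by part \ref{drop1} and Lemma \ref{lem:hull}. A special step has space $\kappa^+$. So if all steps are small, then none is special, and (a) holds.

Otherwise let $e:A\to Q$ begin with the first step which is not small. Its space is at least $\tau(F^A)\geq\rho_1^A$, so the degree is $0$ from there on. This step is special or has critical point above $\kappa$, and all later steps have critical point above $\kappa$. Hence $F^Q=e\circ F^A$. By Lemmas \ref{lem:first} and \ref{lem:core}, $F^Q$ has core $F^A$ and core map $e$. As $e$ is not the identity, $F^Q$ is not D-sound, and (b) holds.

Part \ref{drop3}: In case (b) we are done. In every other case there is no special step after $R$. Let $n$ be the degree of $Q$, and let $e:A\to Q$ begin at the last drop in model or degree. Then $A$ is $(n+1)$-sound and $e$ is an $n$-embedding above $\rho_{n+1}^A$. The hull in Lemma \ref{lem:core}(\ref{core2}) is $\rg(e)\neq Q$, so $Q$ is $n$-sound but not $(n+1)$-sound. Thus $Q$ determines $n$, hence $\rg(e)$, hence $e$.
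\end{proof}

\section{Extenders on the sequence from iterability}

\subsection{Comparison}\label{sec:comp}

The next definition records what we will know about an initial segment of $F^M$, without mentioning $F^M$. For a short extender $G$ with critical point $\kappa$, the natural length $\nu(G)$ is the maximum of $\kappa^+$ and the strict supremum of its generators.

\begin{dfn}\label{dfn:cand}
Let $K\models\ZFC$ be a passive premouse. Let $G\in K$ be a total short extender, equal to its trivial completion, with wellfounded ultrapower $U=\Ult(K,G)$. Let $\eta$ be the least $U$-cardinal $\geq\nu(G)$. We call $G$ a \emph{candidate} if the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $U|\eta=K||\eta$, and all $U$-cardinals below $\eta$ are $K$-cardinals. So we can define $K'=\Ult(K,F^{K|\eta})$ if $K|\eta$ is active, and $K'=K$ otherwise.
\item\label{C2} Every $S\pins U$ with $\rho_\om^S=\eta<\OR^S$ is a segment of $K'$.
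\item\label{C3} Either
\begin{enumerate}[label=(\alph*)]
\item $G$ is D-sound, or
\item $\nu(G)=\mu+1$, the trivial completion $\bar G$ of $G[\mu]$ is D-sound with pair $(\mu,\emptyset)$, and $\bar U|\mu^{+\bar U}=U|\eta$, where $\bar U=\Ult(K,\bar G)$.
\end{enumerate}
\end{enumerate}
The \emph{target} of $G$ is $D=G$ if (a) holds. Otherwise it is $D=h_\sh$, where $h:\bar U\to U$ is the factor map.
\end{dfn}

In case (b), $\crit(h)=\mu$ and every element of $U$ has the form $h(f)(\mu)$. So $D$ is the trivial completion of a normal measure, and it is D-sound with pair $(0,\{\mu\})$. In both cases, $D$ is D-sound, $\tau(D)\leq\eta$, and $\Ult(\dom(D),D)$ is a cardinal segment of $U$ of height greater than $\eta$.

\begin{tm}\label{tm:cand}
Let $M$ be an iterable premouse, let $\lambda$ be an inaccessible limit of inaccessibles in $M$, and let $K=M|\lambda$. Then the target of every candidate of $K$ is on the sequence of the corresponding $K'$.
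\end{tm}
\begin{proof}
Suppose not, and let $G^*$ be the least counterexample in the order of construction, with associated $U^*,\eta^*,K'$. Let $\theta<\theta'$ be the first two inaccessibles of $K$ with $G^*\in K|\theta$. Being a counterexample is absolute between $K|\theta$ and $K$, so $G^*$ is definable in $K|\theta$. Let $\sigma:N\to K|\theta$ be the uncollapse of the set of definable points, and let $\sigma(G)=G^*$. Let $j:N\to U$, $\eta$, $N'$ and $D$ be the objects associated to $G$ in $N$. We will show that $D$ is on $\es^{N'}$, a contradiction.

\begin{clm}\label{clm:embed}
There are $S\pins K'$ and an elementary $\psi:U\to S$ which agrees with $\sigma$ on $(U|\eta)\cup\{\eta\}$.
\end{clm}
\begin{proof}
The map $\sigma\rest U:U\to U^*|\theta$ is elementary. Since $N$ is pointwise definable, every element $j(f)(a)$ of $U$ is definable in $U$ from ordinals below $\eta$.

Let $J=U^*|\theta'$, whose largest inaccessible is $\theta$. Take $n$ so large that $U^*|\theta\in\Hull^J_{n+1}(\emptyset)$. Let $H=\cHull_{n+1}^J(\eta^*)$, with uncollapse $\pi$. Then $H,\pi\in U^*$ and $\sigma``U\sub\rg(\pi)$. As $J\models\ZFC$, the premouse $H$ is $n$-sound with empty standard parameters, and $\pi$ is $n$-lifting. Also $H=\Hull_{n+1}^H(\eta^*)$, and $\eta^*$ is a cardinal of $U^*$. So $\rho_{n+1}^H=\eta^*$, $p_{n+1}^H=\emptyset$, and $H$ is $(n+1)$-sound.

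By \ref{P4} in $U^*$, we have $H\pins U^*$. So $H\pins K'$ by \ref{C2}. Take $S=\pi^{-1}(U^*|\theta)$ and $\psi=\pi^{-1}\circ\sigma\rest U$.
\end{proof}

We compare $N'$ with $U$ by least disagreement, forming trees $\Tt$ and $\Uu$. Both start at $N$, and if $N|\eta$ is active, both use $F^{N|\eta}$ to pass to $N'$. The tree $\Tt$ continues as a normal tree on $N$. In $\Uu$ the next model is a new root $U$, and we use $\eta$ as the exchange ordinal of $N'$. So extenders of space below $\eta$ go back to $N$ or $N'$, dropping if necessary, and all others are applied to $U$ or to later models.

Since $N'|\eta=U|\eta$ is a cardinal segment of $U$, each extender $E$ used to remove a disagreement has $\lh(E)>\lgcd(\ex(E))\geq\eta$. As usual, no such extender is used in both trees.

\begin{clm}\label{clm:copy}
Both trees can be copied to normal trees on $M$. So we can choose their branches by an iteration strategy for $M$.
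\end{clm}
\begin{proof}
The copy begins with $F^{M|\eta^*}$, if this exists. Let $M'$ be the resulting model, or $M$ itself otherwise, so that $K'\pins M'$. We lift $N,N',U$ by $\sigma,\sigma\rest N',\psi$ into proper segments of $M,M',M'$ respectively. These maps agree on $N||\eta$ and send $\eta$ to $\eta^*$. So the subsequent lifted extenders have length above $\eta^*$, and tree order is preserved once the nodes of $N'$ and $U$ are identified. We use the formula of the usual Shift Lemma \cite[\S5]{fsit},
\[ \pi_{\alpha+1}(i(f)(a))=i^*(\pi_\beta(f))(\pi_\alpha(a)), \]
where $\beta$ is the predecessor of $\alpha+1$ and $i,i^*$ are the two ultrapower maps. We must check that the two ultrapowers match well enough for this.

While a branch does not drop, its models satisfy $\ZFC$ and are mapped elementarily into proper segments $S$ of the lifted models. Such an $S$ does not project. So a lifted extender which is total on $S$ is applied to a model containing $S$, and we continue with $i^*(S)$.

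At a drop in model to $R$, the lifted tree drops to $\pi_\beta(R)$, at the same degree. From then on the copy maps go into the entire lifted models. Since they commute with the iteration maps from $R$ and $\pi_\beta(R)$, they preserve the kind of the top extender and the largest cardinal of an active model. They also preserve cardinals: at positive degree they are $\Sigma_1$-elementary, and at degree $0$ each cardinal of the ultrapower lies at or below the image of an old one. Hence later drops in model are simultaneous.

Inductively, the degree $n$ is at most the lifted degree $n^*$, and the copy map is $n$-lifting. (At degree $0$ we disregard the constant $F_J$, which plays no part in forming ultrapowers.) This is the usual computation with \L o\'s's theorem, provided that special steps are simultaneous.

If the lifted step is special, then so is the original one, because $n\leq n^*$. Suppose the original step is special. By Lemma \ref{lem:drop}(\ref{drop1}), the inequality $\rho_1\leq\crit(F)^+$ holds in $R$, and hence in $\pi_\beta(R)$. Steps of positive degree preserve it, so $n^*=0$, and the lifted step is special. The new top extenders are then $i\circ F$ and $i^*\circ F^*$, where $F,F^*$ are the old ones, so the new copy map respects them.
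\end{proof}

\begin{clm}\label{clm:end}
The comparison ends at a common model $Q$. Neither main branch drops, and that of $\Uu$ is above $U$. The branch embeddings $k:N\to Q$ and $i:U\to Q$ satisfy $k=i\circ j$.
\end{clm}
\begin{proof}
Suppose it lasts $\om_1$ steps. The usual reflection argument gives a countable $\delta$ on both branches to $\om_1$, such that the two iteration maps from $\delta$ to $\om_1$ are restrictions of one elementary map $\pi$, with $\crit(\pi)=\delta$ and $\pi(\delta)=\om_1$. The $\delta$th models have the same segment up to $\delta^+$. Applying $\pi$, the final models have the same segment up to $\om_1^+$. By Lemma \ref{lem:first} the two maps have the same first extender, a contradiction.

Next, no model $Q$ of either tree has a proper segment $P\equiv N$. All the models have the same reals as $N$, and $\Th(N)\notin N$ by Tarski's theorem. So we would have $Q=\J(P)$, and the branch to $Q$ would drop. Iteration maps preserve the property of having no largest proper segment. So the segment $R$ at the last drop is $\J(\bar P)$ for some $\bar P\equiv P$. But then $\Th(N)$ belongs to the model of which $R$ is a proper segment.

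A non-dropping last model is elementarily equivalent to $N$. So by the last paragraph and Lemma \ref{lem:drop}(\ref{drop3}), neither last model is a proper segment of the other, and either both main branches drop or neither does. If both drop, the same lemma gives them a common nontrivial tail map. They then use a common extender, other than $F^{N|\eta}$, which is impossible.

There is at most one elementary map $N\to Q$. So if the main branch of $\Uu$ were not above $U$, the two branch embeddings would be equal. By Lemma \ref{lem:first} they would have the same first extender, necessarily $F^{N|\eta}$, and the remaining maps $N'\to Q$ would agree on a set generating it. These maps would therefore be equal too. They are nontrivial, as the last model of $\Uu$ comes after $U$. So they would have the same first extender, a contradiction. Finally, $k=i\circ j$ by the same uniqueness.
\end{proof}

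\begin{clm}\label{clm:cores}
Let $e=e'\circ i_E:A\to Q'$ be an iteration map of $\Tt$ with first extender $E$, and suppose that $e_\sh$ has a critical pair in $Q'$. Then its core is $F^P$ for a segment $P$ of a model of $\Tt$. Its core map is $e'\circ e_0$, where $e_0:P\to\ex(E)$ is the identity or an iteration map of $\Tt$.
\end{clm}
\begin{proof}
Since $e_\sh\notin Q'$, the extender $E$ is short. If $E$ is D-sound, let $P=\ex(E)$ and let $e_0$ be the identity. Otherwise $\ex(E)$ is an entire model of $\Tt$, by \ref{P3}. Being active, it lies on a dropping branch, and we take $e_0:P\to\ex(E)$ from Lemma \ref{lem:drop}(\ref{drop2}). In both cases $E$ has core $F^P$ and core map $e_0$ in $\ex(E)$.

The set $\rho\cup p$ given by its critical pair is included in $\lambda(E)$, since $E[\lambda(E)]\notin\ex(E)$. Now $e_\sh=e'\circ E$, the map $e'$ is the identity on $\lambda(E)$, and $\ex(E)^\pv$ is a cardinal segment of $Q'$. So $e_\sh$ has the same critical pair and support in $Q'$, and the claim follows.
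\end{proof}

\begin{clm}\label{clm:target}
$D=F^P$ for a segment $P$ of a model of $\Tt$.
\end{clm}
\begin{proof}
By the rules for $\Uu$ and Lemma \ref{lem:first}, $i$ is above $\eta$. So $i\circ D$ has core $D$ in $Q$, by Lemma \ref{lem:core}. If $D=G$, then $i\circ D=k_\sh$, and we apply Claim \ref{clm:cores} to $k$.

Otherwise let $\mu$, $h$ and $\bar G:B\to\bar W$ be as in Definition \ref{dfn:cand}. The map $i\circ h$ is above $\mu=\tau(\bar G)$. So $k_\sh=i\circ h\circ\bar G$ has core map $i\circ h\rest\bar W$. Writing $k=k'\circ i_E$, Claim \ref{clm:cores} gives
\[ i\circ h\rest\bar W=k'\circ e_0. \]
This map has critical point $\mu$ and short part $i\circ D$. If $e_0$ is the identity, then $k'_\sh=i\circ D$, and we apply Claim \ref{clm:cores} to $k'$.

If not, then $\crit(e_0)<\lambda(\bar G)$ by \ref{T2}, and $k'$ is the identity on $e_0(\lambda(\bar G))=\lambda(E)$. So $\crit(e_0)=\mu$, $e_0(\eta)<\lambda(E)$ and $(e_0)_\sh=i\circ D$. The critical pair $(0,\{i(\mu)\})$ of this map lies below $\lambda(E)$, so its core in $\ex(E)$ is again $D$. We apply Claim \ref{clm:cores} to $e_0$.
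\end{proof}

It remains to locate $P$. We have $\tau(D)\leq\eta$, whereas by Lemma \ref{lem:drop}(\ref{drop2}) any D-sound top extender $F$ of a model of $\Tt$ has $\tau(F)>\eta$. So $P$ is a proper segment of a model of $\Tt$. Since $\rho_1^P\leq\eta$, it has cardinality at most $\eta$ there.

If that model comes after $N'$, then it agrees with $N'$ below one of its cardinals above $\eta$, so $P\pins N'$. If it is $N$, then $N|\eta=P|\eta=U|\eta$ is passive, so $N=N'$. In every case $D$ is on $\es^{N'}$, as required.
\end{proof}

\subsection{The initial segment condition}

Fix an active short premouse $M$, and let $F=F^M$, $\kappa=\crit(F)$ and $\lambda=\lambda(F)$. Call $\nu\geq\kappa^{+M}$ \emph{natural} if $\nu=\nu(F[\nu])$. Recall that $F[\nu]$ is \emph{type Z} if $\nu=\xi+1$ for a natural limit ordinal $\xi$, and $\Ult(M,F[\xi])$ and $\Ult(M,F[\nu])$ compute the same $\xi^+$.

\begin{dfn}[\cite{isc}]\label{dfn:isc}
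Let $\nu$ be natural and let $G$ be the trivial completion of $F[\nu]$. The \emph{MS-ISC holds at $\nu$} if $G\in M$ and the relevant one of the following holds.
\begin{enumerate}[label=--]
\item $F[\nu]$ is not type Z, $M|\nu$ is passive, and $G$ is on $\es^M$.
\item $F[\nu]$ is not type Z, $M|\nu$ is active, and $G$ is on the sequence of $\Ult(M|\nu,F^{M|\nu})$.
\item $F[\nu]$ is type Z with $\nu=\xi+1$, and the sequence of $\Ult(M,F[\xi])$ has a total short type 1 extender $H$ with $\crit(H)=\xi$ and $F[\nu]=(H\circ F[\xi])[\nu]$.
\end{enumerate}
$M$ \emph{satisfies the MS-ISC} if it holds at every natural $\nu<\nu(F)$.
\end{dfn}

Suppose now that $M$ is iterable, and let $K=M|\lambda$. Since $\kappa$ is inaccessible in $M$, reflection by $F$ shows that $\kappa$, and hence $\lambda$, is an inaccessible limit of inaccessibles. So Theorem \ref{tm:cand} applies.

For $\nu\geq\kappa^{+M}$ with $F[\nu]\in M$, let $G_\nu:M|\kappa^{+M}\to W_\nu$ be the trivial completion of $F[\nu]$, and let $\pi_\nu:W_\nu\to M^\pv$ be the factor map. Then $\nu<\lambda$, and $G_\nu$ and $W_\nu$ belong to $K$, where they have the same cardinality as $\nu$. The model $U_\nu=\Ult(K,G_\nu)$ is wellfounded, as it embeds into a segment of $\Ult(M,F)$. It has $W_\nu$ as a cardinal segment.

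Note also that when $K|\eta$ is active as in \ref{C1}, the models $K'$ and $\Ult(K|\eta,F^{K|\eta})$ agree up to their common $\eta^+$. This is because the functions representing that segment lie in $K|\eta$.

\begin{lem}\label{lem:cand}
Let $\nu$ be natural with $F[\nu]\in M$. Then $G_\nu$ is a candidate of $K$, and it is D-sound iff $F[\nu]$ is not type Z.
\end{lem}
\begin{proof}
We use induction on $\nu$. Let $\eta$ be the least $U_\nu$-cardinal $\geq\nu$. The critical point of $\pi_\nu$ is a $W_\nu$-cardinal $\geq\nu$, so it is at least $\eta$. This gives \ref{C1}.

Let $S$ be as in \ref{C2}, with $\rho_{n+1}^S=\eta$. Then $S\pins W_\nu$, and $\pi_\nu\rest S:S\to\pi_\nu(S)$ is elementary. This map belongs to $M$, since it is the uncollapse of the $\mathrm r\Sigma_{n+1}$-hull of $\eta\cup\{\pi_\nu(\vec p_{n+1}^{\,S})\}$ in $\pi_\nu(S)$. Apply \ref{P4}. If $S\ins\pi_\nu(S)$, then $K|\eta=S|\eta$ is passive and $S\pins K=K'$. The other alternative also gives $S\pins K'$. This proves \ref{C2}.

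\begin{clm*}
Let $\xi<\nu$ be natural. Then either $F[\xi]\in W_\nu$, or else $\xi$ is a $K$-cardinal, $\nu=\xi+1$ and $F[\nu]$ is type Z.
\end{clm*}
\begin{proof}
Let $\mu=|\xi|^K$, $\delta=\mu^{+U_\xi}$ and $\theta=\mu^{+U_\nu}$. The factor map $U_\xi\to U_\nu$ is the identity on $\mu$, so $\delta\leq\theta$. Also $\theta\leq\eta$, so $K||\theta=W_\nu|\theta$ is a $\ZFC^-$ model with largest cardinal $\mu$.

Suppose $\delta<\theta$. By induction $G_\xi$ is a candidate, and its ordinal $\eta$ is $\mu$ or $\delta$. The fragment $F[\xi]$ is computed from the target of $G_\xi$, together with $G_\mu$ if $F[\xi]$ is type Z. By Theorem \ref{tm:cand}, each of these is the top extender of a segment $P$ of $K$ or of $\Ult(K|\delta,F^{K|\delta})$, and $\delta$ is a cardinal of $P$ or its height. In the first case $P$ is at or below the first level of $K$ which collapses $\delta$, and that level is in $K||\theta$. In the second case the whole ultrapower is in $K||\theta$. So $F[\xi]\in W_\nu$.

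Suppose $\delta=\theta$. Since $W_\xi$ has cardinality $\mu$ in $K$, the ordinal $\delta$ is not a $K$-cardinal. So $\nu\leq\eta=\delta$ by \ref{C1}. There is a generator in $[\xi,\nu)$, as $\nu$ is natural. Any such generator $\gamma$ is the critical point of $\pi_\gamma$, and so is a cardinal of $U_\gamma$. But $\mu\leq\gamma<\delta\leq\mu^{+U_\gamma}$, so $\gamma=\mu$. Thus $\xi=\mu$ and $\nu=\mu+1$, and $F[\nu]$ is type Z.
\end{proof}

Suppose $F[\nu]$ is not type Z. If $\nu=\kappa^{+M}$, then $G_\nu$ is D-sound with pair $(0,\{\kappa\})$. Otherwise the claim gives $F[\alpha]\in W_\nu$ for all $\alpha<\nu$, since each of these is computed from some $F[\xi]$ with $\xi<\nu$ natural. So if $\nu$ is a limit, the pair $(\nu,\emptyset)$ works.

Let $\nu=\gamma+1$, and let $\mu=|\gamma|^K=|\gamma|^{W_\nu}$. Then $\mu\cup\{\gamma\}$ generates $W_\nu$. If $\mu=\kappa^{+M}$, then $\kappa$ is definable from $\gamma$ in $W_\nu$, and the pair $(0,\{\gamma\})$ works. If $\mu>\kappa^{+M}$, then the pair $(\mu,\{\gamma\})$ works. For when $\alpha<\mu$, the fragment $F[\alpha\cup\{\gamma\}]$ is coded in $K$ by a bounded subset of $\mu$, and $K|\mu=W_\nu|\mu$.

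Finally suppose $F[\nu]$ is type Z, with $\nu=\mu+1$. Then $F[\mu]\notin W_\nu$, as it would collapse $\mu^{+U_\nu}$. Since $\mu$ does not generate $W_\nu$, it follows that $G_\nu$ is not D-sound. By the claim $\mu$ is a $K$-cardinal, and $\mu>\kappa^{+M}$ because $\mu$ is a generator. By induction $G_\mu$ is a D-sound candidate, with pair $(\mu,\emptyset)$, so it is on $\es^K$ by Theorem \ref{tm:cand}. Hence $U_\mu|\mu^{+U_\mu}=K||\eta=U_\nu|\eta$, which gives \ref{C3}(b).
\end{proof}

\begin{tm}\label{tm:main}
Let $M$ be an active short, $(0^-,\om_1+1)$-iterable premouse. Then the MS-ISC holds at every natural $\nu$ such that $F^M[\nu]\in M$.
\end{tm}
\begin{proof}
Let $\eta$, $K'$ and $D$ be associated to the candidate $G_\nu$. By Theorem \ref{tm:cand}, $D=F^P$ for some $P\pins K'$. We have $\rho_1^P\leq\tau(D)\leq\eta<\OR^P$.

Suppose $F[\nu]$ is not type Z, so that $D=G_\nu$. If $\nu$ is a limit, then $\nu=\tau(G_\nu)=\eta$, and $P\pins K'|\eta^{+K'}$ is the required conclusion. If $\nu$ is a successor, then $\tau(G_\nu)<\eta$, so $\eta$ is not a cardinal of $K'$. Hence $K|\eta$ is passive, and $G_\nu$ is on $\es^M$.

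Suppose $F[\nu]$ is type Z, with $\nu=\mu+1$. Then $D$ is a total type 1 extender over $U_\mu$ with critical point $\mu$, and $F[\nu]=(D\circ F[\mu])[\nu]$ by the definition of $D$. As $U_\mu$ is a cardinal segment of $\Ult(M,F[\mu])$, it suffices to show that $P\pins U_\mu$. We saw that $R=(W_\mu,G_\mu)$ is a segment of $K$.

If $F[\mu]$ is whole, then $R=K|\eta$, so $K'=U_\mu$ and we are done. Otherwise $\eta$ is a cardinal of $R$, so $K'=K$, and $P,R$ are distinct segments of $K$. Since $R$ projects to $\mu$ while $\eta$ is a cardinal of $P$, we must have $P\pins R$. So $P\pins U_\mu$.
\end{proof}

\begin{cor}[Schlutzenberg]\label{cor:main}
Every active short premouse $M$ which is $(0,\om_1,\om_1+1)^*$-iterable, $1$-sound and Dodd-absent-sound satisfies the MS-ISC.
\end{cor}
\begin{proof}
The first round of the iteration game shows that $M$ is iterable. Let $(\rho,p)$ be the pair of the D-sound extender $F^M$, and let $\nu<\nu(F^M)$ be natural. The set $X=\rho\cup p$ generates $F^M$ and $\nu$ does not, so some $\alpha\in X$ is at least $\nu$. Then $\nu\sub X_\alpha$, so $F^M[\nu]\in M$, and Theorem \ref{tm:main} applies.
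\end{proof}

\end{document}
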